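\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\let\epsilon=\varepsilon
\let\phi=\varphi
\let\p\partial
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\ov{\overline}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{{\Alph{mainthm}}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{df}[thm]{Definition}

\renewcommand{\thesubsection}{\arabic{subsection}}
\numberwithin{equation}{subsection}

\begin{document}

\title{Exotic smooth structures force spacetime singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that a chronological, causally geodesically complete
$(3+1)$-dimensional spacetime satisfying the strong energy and generic
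conditions is covered by the standard~$\R^4$. In particular, under the
causality and curvature assumptions of the Hawking--Penrose theorem,
every Lorentz metric on an exotic $\R^4$ is singular.
More generally, an orientable non-singular spacetime of this kind
is an increasing union of $1$-handlebodies and is determined
up to diffeomorphism by its fundamental group. Neither global
hyperbolicity nor any asymptotic condition is assumed.
\end{abstract}

\maketitle

\subsection*{Introduction}
Whether the exotic smooth structures on $\R^4$ can occur in general
relativity is a question raised by Brans~\cite{Brans}.
Chernov and Nemirovski~\cite{CN}, building on work of Newman and
Clarke~\cite{NewmanClarke}, proved that they do not occur on
globally hyperbolic spacetimes. Global hyperbolicity, however, is the
content of the conjectural strong cosmic censorship, and it fails
for such regular spacetimes as anti-de Sitter space.
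The aim of this paper is to show that exotic smoothness is also
ruled out by the {\it absence of singularities}.

The assumptions will be those of the Hawking--Penrose
theorem~\cite{HawkingPenrose}. A spacetime is {\it chronological\/}
if it has no closed timelike curves. The {\it strong energy condition\/}
says that $\Ric(v,v)\ge 0$ for all causal vectors~$v$.
The {\it generic condition\/} says that
$v^cv^dv_{[a}R_{b]cd[e}v_{f]}\ne 0$ for some tangent vector $v$ of
every inextendible causal geodesic; this inequality holds
whenever $\Ric(v,v)\ne 0$.

\begin{mainthm}
\label{mainA}
Let $(X,g)$ be a chronological $(3+1)$-dimensional spacetime satisfying
the strong energy and generic conditions. Suppose that all causal
geodesics are complete. Then the universal cover of $X$ is diffeomorphic
to the standard~$\R^4$.
\end{mainthm}

Hawking and Penrose deduce incompleteness from the presence of a trapped
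surface, a reconverging light cone, or a compact spacelike slice.
Theorem~\ref{mainA} adds to this list a condition that does not
involve the metric at all. It applies to each of the uncountably many
exotic~$\R^4$'s (see~\cite{Taubes}), large or small, and to every other
simply connected $4$-manifold apart from the standard~$\R^4$.

The spacetime itself can be identified as well.

\begin{mainthm}
\label{mainB}
Let $(X,g)$ be an orientable spacetime satisfying the assumptions of
Theorem~\ref{mainA}. Then $X$ is diffeomorphic to $M\times\R$, where $M$
is an increasing union of $3$-dimensional handlebodies.
Two such spacetimes are diffeomorphic if and only if their
fundamental groups are isomorphic.
\end{mainthm}

Thus a topological $4$-manifold has at most one smooth structure
underlying such a spacetime. If $\pi_1(X)$ is finitely generated,
then it is free, and $X$ is the interior of a boundary connected sum of
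copies of $S^1\times B^3$. The product structure in Theorem~\ref{mainB}
is not claimed to be adapted to the metric.

With a mild additional causality assumption, it is enough to impose
conditions on light rays, so that a cosmological constant of either
sign is allowed. Recall that globally hyperbolic and causally simple
spacetimes are causally continuous.

\begin{mainthm}
\label{mainC}
Let $(X,g)$ be an orientable causally continuous $(3+1)$-dimensional
spacetime containing no closed spacelike hypersurface. {\rm (}This is
automatic if $H_3(X,\Z)=0$.{\rm )} Suppose that all null geodesics
are complete and satisfy the generic condition, and that $\Ric(v,v)\ge 0$
for all null vectors~$v$. Then the conclusions of Theorems~\ref{mainA}
and~\ref{mainB} hold for~$X$.
\end{mainthm}

Earlier results deducing singularities from topology concern a given
spacelike hypersurface or a given end of the spacetime.
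The theorem of Gannon~\cite{Gannon} and Lee~\cite{Lee}, its extensions
beyond global hyperbolicity~\cite{MinguzziCosta,SchinnerlSteinbauer},
and topological censorship~\cite{FSW,Galloway} restrict the fundamental
group under asymptotic assumptions. Galloway and Ling~\cite{GallowayLing}
treat expanding compact Cauchy surfaces, and Tipler~\cite{Tipler}
treats topology change in a compact region. Schleich and
Witt~\cite{SchleichWitt} obtain singularities from the smooth structure
of an asymptotically flat Cauchy surface in higher dimensions.
None of these results distinguishes the smooth structures on a
$(3+1)$-dimensional spacetime. In Riemannian geometry, the nearest
analogues are the theorem of Schoen and Yau~\cite{SchoenYau} that
a complete open $3$-manifold of positive Ricci curvature is~$\R^3$,
and Taylor's obstructions to metrics on exotic $\R^4$'s~\cite{Taylor}.

In the absence of Cauchy surfaces, the proof uses null horizons as
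slices. A compact set can be swept by finitely many of them
(\S\ref{Terminal}). Conjugate points imply that the part of a horizon
which does not survive to the next one carries no loops of its own
(\S\ref{Horizons}). By $3$-manifold topology, including the Poincar\'e
conjecture proved by Perelman, this part can be confined to
$1$-handles (\S\ref{Handles}). The compact set is then engulfed
by a $4$-dimensional $1$-handlebody (\S\ref{ProofCore}).

\subsection{Focusing spacetimes}
\label{Focusing}
Manifolds and metrics are $C^\infty$-smooth. A {\it spacetime\/} is a connected
time-oriented Lorentz manifold of signature $(-,+,+,+)$.
Causal curves are future-pointing and locally Lipschitz, and the notation
$I^\pm$, $J^\pm$, $E^\pm=J^\pm\setminus I^\pm$, $\ll$ is as
in~\cite{HawkingEllis}. A {\it null line\/} is an endless achronal causal curve.
A {\it future ray\/} is a future-endless achronal causal curve with a starting
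point, and {\it past rays\/} are defined dually. All these curves are null geodesics.

\begin{df}
A spacetime is {\it focusing\/} if it is chronological and every
inextendible null geodesic contains a pair of conjugate points.
It has {\it no trapped points\/} if every point is the starting point
of a future ray and the endpoint of a past ray.
\end{df}

A {\it $1$-handlebody\/} is a compact smooth $4$-manifold built from
handles of index $0$ and~$1$. The results stated in the introduction
will be derived from the following conformally invariant theorem.

\begin{thm}
\label{Core}
Let $(X,g)$ be an orientable focusing spacetime with no trapped points.
Then every compact subset of $X$ lies in the interior of a smoothly
embedded $1$-handlebody.
\end{thm}

Until the end of \S\ref{ProofCore}, $(X,g)$ is as in this theorem.
Lengths of curves refer to an auxiliary complete Riemann metric.
Three standard facts will be used.

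\smallskip\noindent
1. A broken null geodesic segment with a corner, or a null geodesic segment
with a pair of conjugate points in its interior, is a uniform limit of timelike
curves with the same endpoints~\cite[Propositions 4.5.10 and 4.5.12]{HawkingEllis}.
In particular, $X$ has no null lines.

\smallskip\noindent
2. A chronological spacetime without null lines is stably
causal~\cite[Theorem~6]{MinguzziLines}. Hence there is a smooth function $t$
on $X$ such that $dt>0$ on future causal vectors~\cite{BernalSanchez}.
It follows that causal curves contained in a given compact set have bounded
length, and that endless causal curves are proper.

\smallskip\noindent
3. A sequence of causal curves, parametrised by arc length from base points
in a compact set, subconverges locally uniformly to a causal curve.
The limit is future-endless if the lengths to the future of the base points
tend to infinity, and similarly for the past (see~\cite[\S 3.3]{BEE}).
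Since $\ll$ is open, limits of achronal curves are achronal.

\subsection{Terminal sets}
\label{Terminal}
A {\it closed future set\/} is a closed set $G$ such that $I^+(G)\subset G$.
Both $G$ and $\Int G$ are then invariant under $J^+$, and $\p G$ is an achronal
Lipschitz hypersurface. Closed past sets are defined dually;
$X\setminus\Int G$ is an example. Put
$$
Z(G)=\{x\in X\mid \text{a future-endless causal curve from $x$ avoids $\Int G$}\}.
$$
By taking limit curves, we see that $Z(G)$ is a closed past set.

\begin{lem}
\label{Ray}
Let $\Pi$ be a closed past set and $B$ a compact set. If $\Pi$ contains a
future-endless causal curve starting in $B$, then it contains such a curve
that is disjoint from $I^+(B)$. The time-reversed statement also holds.
\end{lem}

\begin{proof}
Let $b\le+\infty$ be the infimum of $\sup t\circ\gamma$ over all
future-endless causal curves $\gamma\subset\Pi$ starting in~$B$.
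It is attained on a limit curve $\gamma$. For $c<b$, consider the set
$$
L_c=J^+(B)\cap\Pi\cap\{t\le c\}.
$$
Causal curves from $B$ to points of $L_c$ lie in $L_c$. Their lengths are
bounded, since otherwise a limit curve would contradict the definition of~$b$.
Hence $L_c$ is compact.

We may assume that $\gamma$ enters $I^+(B)$. Choose points
$x_k\in\gamma\cap I^+(B)$ tending to infinity in $X$, and past rays $\eta_k$
ending at~$x_k$. The part of $\eta_k$ in $I^+(B)$ lies in the compact
set $L_{t(x_k)}$. It therefore has an initial point
$z_k\in \Pi\cap J^+(B)\setminus I^+(B)$.
If the $z_k$ had an accumulation point, the rays $\eta_k$ based at $z_k$
would subconverge to a null line. So $z_k\to\infty$.
Causal curves from $B$ to $z_k$ lie in the closed set $\Pi\setminus I^+(B)$,
and any of their limit curves is as required.
\end{proof}

Call a closed future set $G$ {\it terminal\/} if each of its points is the
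endpoint of a past-endless causal curve contained in~$G$.
(The name refers to the terminal indecomposable futures of~\cite{GKP}.)
The sets $\varnothing$ and $X$ are terminal. So are finite unions of terminal
sets and, by taking limit curves, the sets $\ov{I^+(\eta)}$ for past-endless
causal curves~$\eta$.

\begin{lem}
\label{Chain}
For every compact set $K\subset X$, there exist terminal sets
$X=G_0\supset G_1\supset\dots\supset G_m=\varnothing$ such that
$$
K\cap G_j\cap Z(G_{j+1})=\varnothing\qquad\text{for } 0\le j<m.
$$
\end{lem}

\begin{proof}
Let $a_1,a_2,\dots$ be a dense sequence in $X$. There is a $k$ such that
for every endless causal curve $\omega$ meeting $K$, the open set
$I^+(\omega)\cap I^-(\omega)$ contains one of $a_1,\dots,a_k$.
Indeed, otherwise take a counterexample $\omega_k$ for each $k$ and a limit
curve~$\omega$. As $\omega$ is not achronal, $I^+(\omega)\cap I^-(\omega)$
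contains some~$a_i$. The same is then true for infinitely many $\omega_k$,
a contradiction.

Next, we construct a chain of terminal sets whose boundaries contain
$a_1,\dots,a_k$. Start with $X\supset\varnothing$. Given a chain and a
point $a$, let $G\supset G'$ be the consecutive members with
$a\in G\setminus G'$. By the time-reversed Lemma~\ref{Ray}, there is a
past-endless causal curve $\eta\subset G$ ending at $a$ and avoiding $I^-(a)$.
The terminal set $G'\cup\ov{I^+(\eta)}$ lies between $G'$ and~$G$,
contains $a$, and is disjoint from $I^-(a)$. So $a$ lies on its boundary,
and we insert it into the chain.

Suppose now that $x\in K\cap G_j\cap Z(G_{j+1})$. Join a past-endless
curve in $G_j$ ending at $x$ to a future-endless curve from $x$ avoiding
$\Int G_{j+1}$. The resulting endless causal curve $\omega$ lies in
$G_j\setminus\Int G_{j+1}$. Hence
$I^+(\omega)\cap I^-(\omega)\subset \Int G_j\setminus G_{j+1}$.
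The last set meets none of the boundaries $\p G_l$, so it contains none of
$a_1,\dots,a_k$. This contradicts the choice of~$k$.
\end{proof}

\subsection{Horizons and coverings}
\label{Horizons}
Fix a complete future timelike vector field $T$ on $X$ with flow~$\phi_s$.
Let $G$ be a terminal set and $\Sigma=\p G$. An orbit of $T$ meets $\Sigma$
at most once. The orbits that do meet it fill an open set, which projects
to $\Sigma$ along the flow. We denote this projection by $\pi$ and give $\Sigma$
the smooth structure for which $\pi$ is a submersion. So $\Sigma$ is an
orientable smooth $3$-manifold, although its inclusion into $X$ is only Lipschitz.

A {\it generator\/} is a past-endless causal curve in $\Sigma$ with a future
endpoint. Generators are null geodesics because $\Sigma$ is achronal.
Every point of $\Sigma$ is the endpoint of a generator because $G$ is terminal.
Generators with convergent endpoints subconverge to a generator.
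An interior point of a generator is the endpoint of only one generator,
since a causal curve in $\Sigma$ cannot have a corner.

In local coordinates $(y,u)\in\R^3\times\R$ with $T=\p/\p u$, we have
$G=\{u\ge h(y)\}$. The function $h$ is {\it semiconcave}, that is, locally
the sum of a concave and a smooth function (cf.~\cite[Theorem 2.2]{CDGH}).
Indeed, at every point it is touched from above by the light cone of the point
at a fixed small distance along a generator, and these cones satisfy
locally uniform $C^2$-bounds.

The first lemma provides large domains in $\Sigma$ that generators leave in a
controlled way.

\begin{lem}
\label{Domain}
For every compact set $C\subset\Sigma$, there exist compact sets
$N^-\subset N\subset\Sigma$ such that $C\subset\Int N^-$ and
\begin{itemize}
\item[a)] $N$ is a smooth domain, and $Q=N\setminus\Int N^-$ is a topological
collar $\p N\times[0,1]$ with ends $\p N$ and $\p N^-${\rm ;}
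\item[b)] every generator $\eta$ ending in $N^-$ reaches $\p N^-$ when followed
to the past, and its segment $\bar\eta$ from the endpoint to the first point
met on $\p N^-$ depends continuously on~$\eta$.
\end{itemize}
\end{lem}

\begin{proof}
We shall take $N^-=\{w\ge 0\}$ for a function $w$ that increases strictly
along generators and has $0$ as a regular value.

\smallskip\noindent
1. {\it A compact region.}
The sets $\Sigma$ and $Z(G)$ are disjoint. For a future-endless causal curve
from $\Sigma$ avoiding $\Int G$ would stay in $\Sigma$ and form a null line
together with a generator. Choose a compact neighbourhood $C'$ of $C$ in $X$
disjoint from $Z(G)$. Causal curves from $C'$ avoiding $\Int G$ have bounded
length, so $L_0=J^+(C')\setminus\Int G$ is compact. Let $L$ be a compact
neighbourhood of~$L_0$.

\smallskip\noindent
2. {\it A monotone function.}
The vector field $\xi=\lambda e^{-\lambda t}\nabla t$ is past timelike, and
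$$
\mathcal L_\xi\, g=-2\lambda e^{-\lambda t}(\lambda\, dt\otimes dt-\Hess t)
$$
is negative on causal vectors over $L$ for large~$\lambda$. Cutting $\xi$ off
away from $L$ and flowing for a short time, we get a diffeomorphism $\psi_0$,
arbitrarily close to the identity, that maps future causal vectors over $L$ to
future timelike ones and satisfies $\psi_0(x)\ll x$ for $x\in L$.
These properties are $C^1$-open. So they hold for a smooth family $\psi_a$,
with $a$ in a Euclidean ball, such that $a\mapsto\psi_a(x)$ is a submersion
for each $x\in L$. Let $\rho$ be a compactly supported smooth probability
density on that ball and set
$$
f(x)=\int \mathbf 1_{I^+(C')}(\psi_a(x))\,\rho(a)\,da .
$$
This function is smooth on $\Int L$ and non-decreasing along causal curves there.
If the $\psi_a$ are close enough to the identity, then $f=1$ on~$C$.
If $x\in\Sigma\cap L$ and $f(x)>0$, then
$\psi_a(x)\in I^+(C')\setminus G\subset L_0$ for some~$a$.
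So we may also assume that $f$ vanishes on $\Sigma\cap L$ outside a compact
subset of $\Int L$.

For a small $\epsilon>0$, let $w_0$ be the restriction of $f+\epsilon t-\frac12$
to $\Sigma\cap\Int L$. It increases along generators at a definite rate.
It is semiconcave, being the composition of $y\mapsto(y,h(y))$ with a smooth
function increasing in~$u$.

\smallskip\noindent
3. {\it A regular level.}
Choose compactly supported smooth functions $\chi_1,\dots,\chi_d$ on $\Sigma$
whose $1$-jets span the jet space at each point of $\Sigma\cap L$, and put
$w=w_0+\sum b_i\chi_i$. For small $\epsilon$ and $b\in\R^d$, the function $w$
increases strictly along generators, is positive on $C$, and has a compact
superlevel set $N^-=\{w\ge 0\}\subset\Sigma\cap\Int L$.

The set $\Lambda$ of pairs $(y,p)$, where $p$ is a supergradient of $w_0$
at $y$, is locally a Lipschitz image of a subset of~$\R^3$. Indeed, for a
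concave function, $(p-p')\cdot(y-y')\le 0$, so that $(y,p)\mapsto y-p$ has a
Lipschitz inverse. For a given $(y,p)\in\Lambda$, the equations
$$
w_0(y)+\sum b_i\chi_i(y)=0,\qquad p+\sum b_i\,d\chi_i(y)=0
$$
define an affine subspace of codimension $4$ in $\R^d$, with Lipschitz
dependence on $(y,p)$. The union of these subspaces has Hausdorff dimension
at most $d-1$. Choose $b$ outside this union.

Then no supergradient of $w$ vanishes on $\{w=0\}$. The sets of supergradients
are compact, convex and upper semicontinuous in the point. Using a partition of
unity, we find a smooth vector field near $\{w=0\}$ along which $w$ increases at a
definite rate. Thus $\p N^-=\{w=0\}$ is a topological cross-section of this field.
A level set of a mollification of $w$ provides a smooth cross-section just outside
$N^-$, which we take for~$\p N$. This proves~(a). Generators are proper
and $w$ is strictly monotone along them, which proves~(b).
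\end{proof}

\begin{df}
Let $N$ be a compact manifold. A closed set $Y\subset N$ containing $\p N$ is
{\it peripheral\/} if, for every covering (not necessarily connected) of an open
neighbourhood of $Y$, every section over $\p N$ extends to a section over some
neighbourhood of~$Y$.
\end{df}

The next lemma is the point where conjugate points are used in an essential way.
Detecting loops by coverings is the method of the Gannon--Lee and topological
censorship theorems; see also~\cite{Sormani} for the Riemannian case.
Here the covering is defined only over a part of the horizon.

\begin{lem}
\label{Key}
Let $G'\subset G$ be a closed future set, and let $N^-$, $N$, $Q$ be as in
Lemma~\ref{Domain}. Then $Y=(Z(G')\cap N^-)\cup Q$ is peripheral in~$N$.
\end{lem}

\begin{proof}
Write $Z=Z(G')$. Consider a covering of an open neighbourhood $V\supset Y$
and a section $\sigma$ over $\p N$. Extend $\sigma$ over the collar~$Q$.
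Let $V_0$ be the set of $x\in N^-$ such that $\bar\eta\subset V$ for all
generators $\eta$ ending at~$x$. By Lemma~\ref{Domain}(b) and the compactness
of generators, $V_0$ is open in~$N^-$. It contains $\p N^-$, and it contains
$Z\cap N^-$ because $Z$ is a past set.

If $\eta$ ends at $x\in V_0$, transport the value of $\sigma$ on $\p N^-$ along
$\bar\eta$ to the fibre over~$x$. Call the result the {\it label\/} of~$\eta$.
It depends continuously on~$\eta$. Let $B\subset V_0$ be the set of points at which
two generators with different labels end. By compactness of generators again,
$B$ is closed in $V_0$, and the labels define a continuous section over
$V_0\setminus B$. Moreover, $B\cap\p N^-=\varnothing$ and this section agrees with
$\sigma$ on~$\p N^-$. So it is enough to prove that the compact set $B\cap Z$
is empty.

Suppose that it is not. Lemma~\ref{Ray} with $\Pi=X\setminus\Int G'$ gives
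a future-endless causal curve $\gamma\subset\Pi$ that starts at a point
$x\in B\cap Z$ and avoids $I^+(B\cap Z)$. In particular, $\gamma$ is a future ray.
The set $P=I^-(\gamma)$ is contained in $Z$ and disjoint from $B\cap Z$. Hence
$$
P\cap B=\varnothing .
$$
Choose an open ball $O\subset V_0\setminus\p N^-$ about $x$ and trivialise the
covering over it. The label is then a locally constant function on $O\setminus B$.

Let $\eta_1$ and $\eta_2$ be generators ending at $x$ with different labels.
Let $\omega_i$ be the endless curve $\eta_i\cup\gamma$, with $\omega_i(0)=x$.
Choose $\epsilon>0$ so that both arcs $\omega_i[-\epsilon,\epsilon]$ lie in
$\pi^{-1}(O)$. At least one of the $\omega_i$ has a corner at $x$, so
$\gamma(\epsilon)\in\Int G$. Therefore $y=\pi(\gamma(\epsilon))\ll\gamma(\epsilon)$,
and $y\in O\cap P\subset O\setminus B$. The point $\eta_i(-\epsilon)$ is the
endpoint of only one generator. So it also lies in $O\setminus B$,
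and its label is that of~$\eta_i$.

Each $\omega_i$ either has a corner or is an inextendible null geodesic, in which
case it contains a pair of conjugate points. In both cases, for a large $a>\epsilon$,
the arc $\omega_i[-a,a]$ is a uniform limit of timelike curves with the same endpoints.
The interiors of these curves lie in $G\cap P$. The projection $\pi$ moves points of
$G$ to the past, so it takes their parts parametrised by $[-\epsilon,\epsilon]$ to paths in
$O\cap P\subset O\setminus B$. The label is constant on each of these paths,
and their endpoints converge to $\eta_i(-\epsilon)$ and~$y$.
Thus both $\eta_1$ and $\eta_2$ have the label of $y$, a contradiction.
\end{proof}

\subsection{Handles on horizons}
\label{Handles}
A peripheral set can be wild. We show that its tame subsets can nevertheless be
enclosed in compression bodies. The use of Haken finiteness for this purpose is
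modelled on McMillan's work on acyclic subsets of $3$-manifolds~\cite{McMillanAcyclic}.
In this section, interiors and neighbourhoods of subsets of $N$ are taken relative to~$N$.

\begin{lem}
\label{Haken}
Let $N$ be a compact orientable $3$-manifold and $Y\subset N$ a peripheral set.
Let $A_0\subset Y$ be a compact $3$-dimensional submanifold that is a neighbourhood of
$\p N$ and each of whose components meets~$\p N$. Let $C_0\subset N\setminus Y$ be compact.
Then there is a compact submanifold $N'\subset N\setminus A_0$ such that
$C_0\subset\Int N'$ and $N$ is obtained from $N'$ by attaching handles of index $0$ and~$1$.
\end{lem}

\begin{proof}
For compact submanifold neighbourhoods $A\subset\Int A'$ of $\p N$, write
$A\prec A'$ if every path in $A$ with endpoints on $\p N$ is homotopic in $A'$,
with fixed endpoints, to a path in~$\p N$.

\smallskip\noindent
1. {\it A long chain.}
For every compact submanifold neighbourhood $A'$ of $Y$, there is another one, $A$,
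with $A\prec A'$. Indeed, for each component $\Phi$ of $\p N$, take the connected
covering of the corresponding component of $\Int A'$ defined by the image of
$\pi_1(\Phi)$. The disjoint union of these coverings and the trivial one has a
section over $\p N$ that maps each $\Phi$ to its own covering.
Any $A\subset \Int A'$ over which this section extends satisfies $A\prec A'$.

Choose a compact submanifold neighbourhood $C_1\subset N\setminus Y$ of $C_0$, and
triangulate the compact manifold $L=\ov{N\setminus(A_0\cup C_1)}$.
For any $k$, we can choose neighbourhoods of $Y$ disjoint from $C_1$,
starting from the largest, so that
\begin{equation}
\label{chain}
A_0\subset\Int A_1,\qquad A_1\prec A_2\prec\dots\prec A_k .
\end{equation}
The frontiers $F_i$ of $A_i$, $i\ge 1$, are disjoint closed surfaces in the interior
of~$L$. Note that $L$ does not depend on~$k$.

\smallskip\noindent
2. {\it Normalisation.}
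The surface $F=\bigcup F_i$ can be made normal by isotopies, surgeries along discs
$\Delta$ with $\Delta\cap F=\p\Delta$, and deletions of spheres bounding balls
with interior disjoint from $F$, all in the interior of~$L$
(see~\cite[\S 3.3]{Matveev}). Each surgery or deletion changes a single $A_i$.
We check that it preserves~\eqref{chain}.

If $A_i$ grows, it acquires a $2$-handle or a $3$-handle inside $A_{i+1}$.
Paths can be pushed off this handle, so $A_i\prec A_{i+1}$ remains true.
The relation $A_{i-1}\prec A_i$ is clearly preserved.
If $A_i$ shrinks, it loses a $1$-handle or a ball component disjoint from $A_{i-1}$.
The fundamental groupoid of the new $A_i$ injects into that of the old one,
so $A_{i-1}\prec A_i$ remains true. This time $A_i\prec A_{i+1}$ is clearly preserved.

Once $F$ is normal, discard all components of all $A_i$ that do not meet~$\p N$.
This also preserves~\eqref{chain}, by the assumption on~$A_0$.

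\smallskip\noindent
3. {\it A product layer.}
By the Kneser--Haken finiteness argument (see~\cite[\S\S 1.1--1.2]{Hatcher}),
all but a bounded number of the regions into which $F$ cuts $L$ are products
$\Phi\times[0,1]$ with both ends on~$F$. The bound depends only on the triangulation.
So all but a bounded number of the layers $\ov{A_{i+1}\setminus A_i}$ consist of such products.

A product in the $i$th layer cannot have both ends on $F_{i+1}$, for it would be a
component of $A_{i+1}$ missing~$\p N$. Suppose that it has both ends on $F_i$, and let
$\Phi_i$ be its middle surface. There is a path in $A_{i+1}$ with endpoints on $\p N$
that crosses $\Phi_i$ once, and this path misses all later layers. Therefore surfaces
$\Phi_i$ of this kind taken from different layers are linearly independent in
$H_2(N,\Z/2)$, and only a bounded number of layers contain one.

If $k$ is large, some layer thus consists of products running from $F_i$ to $F_{i+1}$.
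Then $A_{i+1}$ deformation retracts onto $A=A_i$. Since $A\prec A_{i+1}$, each component
$R$ of $A$ contains exactly one component $\Phi$ of $\p N$, and $\pi_1(\Phi)\to\pi_1(R)$ is onto.

\smallskip\noindent
4. {\it The handles.}
It follows that $R$ is obtained from a collar of $\Phi$ by attaching handles of
index $2$ and~$3$. Let us recall the argument. By the loop theorem, we can add
$2$-handles to the collar until its frontier is $\pi_1$-injective in the rest of~$R$.
By surjectivity and van Kampen's theorem, every component of the rest meets this
frontier in a connected surface, whose inclusion induces an isomorphism on~$\pi_1$.
By~\cite[Theorem 10.2]{Hempel} and the Poincar\'e conjecture~\cite{MorganTian},
such a component is a ball or a product of that surface with an interval,
possibly with some open balls removed. The punctures account for further $2$-handles.
Turning the handles upside down, we see that $N'=\ov{N\setminus A}$ is as required.
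\end{proof}

\begin{prop}
\label{Slice}
Let $G'\subset G$ be terminal sets and $\Sigma=\p G$. For compact sets $C\subset\Sigma$ and
$C_0\subset\Sigma\setminus Z(G')$, there exist smooth compact domains
$N'\subset N\subset\Sigma$ such that
\begin{itemize}
\item[a)] $C\subset N$ and $C_0\subset\Int N'${\rm ;}
\item[b)] $N$ is obtained from $N'$ by attaching handles of index $0$ and $1${\rm ;}
\item[c)] the orbit of $T$ through every point of $N'$ enters~$G'$.
\end{itemize}
\end{prop}

\begin{proof}
Apply Lemma~\ref{Domain} to $C\cup C_0$, and let $Y$ be the peripheral set from
Lemma~\ref{Key}. It is disjoint from~$C_0$. Let $Y_0$ be the compact set of points of
$N$ whose orbits never enter~$G'$. If $y\in Y_0$, then $y\ll\phi_1(y)\in Z(G')$, so $y$
lies in the interior $Z^\circ$ of $Z(G')$ in~$X$. Thus the open subset
$$
U=(N\setminus N^-)\cup(N\cap Z^\circ)\subset Y
$$
contains $Y_0\cup\p N$. Every point of $U$ is joined to $\p N$ by a path in $U$:
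if it lies in $N^-$, follow a generator to $\p N^-$, staying in the past set $Z^\circ$;
then cross the collar. Hence there is a compact submanifold neighbourhood $A_0\subset U$
of $Y_0\cup\p N$ all of whose components meet~$\p N$. It remains to apply Lemma~\ref{Haken}.
\end{proof}

\subsection{Proof of Theorem~\ref{Core}}
\label{ProofCore}
Call a compact subset of $X$ {\it thin\/} if it lies in the interior of an embedded
$1$-handlebody. Thinness is preserved by diffeomorphisms of~$X$. The union of a thin set and a
smoothly embedded finite graph $\Gamma$ is thin. To see this, make the boundary of the
handlebody transverse to $\Gamma$ and attach a narrow neighbourhood of the part of
$\Gamma$ outside it.

Let $K$ be compact. Apply Lemma~\ref{Chain} to $K^+=\bigcup_{|s|\le 1}\phi_s(K)$ and put
$\Sigma_j=\p G_j$. We first replace the horizons by disjoint smooth hypersurfaces.
For $0<j<m$, choose a continuous function $u_j$ on $\Sigma_j$ with
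$j/m<u_j<(j+1)/m$ such that
$$
S_j=\{\phi_{u_j(y)}(y)\mid y\in\Sigma_j\}
$$
is the image of a smooth section of~$\pi$. Set
$$
H_j=G_j\setminus\{\phi_s(y)\mid y\in\Sigma_j,\ 0\le s<u_j(y)\},
$$
and $H_0=X$, $H_m=S_0=S_m=\varnothing$. Then $H_j$ is closed, has boundary $S_j$, and is
invariant under the forward flow. Moreover,
$H_{j+1}\subset\phi_{(j+1)/m}(G_j)\subset\Int H_j$, and every orbit entering $G_j$ also enters~$H_j$.
The choice of the chain has two consequences for $0\le j<m$.
\begin{itemize}
\item[i)] The forward orbit of every point of $K\cap H_j$ enters $H_{j+1}$.
\item[ii)] The projection of $K\cap S_j$ to $\Sigma_j$ lies in $K^+$, and therefore misses $Z(G_{j+1})$.
\end{itemize}

We prove by descending induction on $j$ that {\it the set $(K\cap H_j)\cup C$ is thin for
every compact $C\subset S_j$.} This is trivial for $j=m$, and for $j=0$ it is the theorem.

Assume the statement for $j+1$, and let $C\subset S_j$ be compact. Identify $S_j$ with
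$\Sigma_j$ by~$\pi$. By~(ii), Proposition~\ref{Slice} applies to $G_{j+1}\subset G_j$ with
$C_0=K\cap S_j$ and yields domains $N'\subset N\subset S_j$. (For $j=0$, they are empty.)

\smallskip\noindent
1. {\it The set $A=(K\cap H_j)\cup N'$ is thin.}

\smallskip\noindent
By~(i) and Proposition~\ref{Slice}(c), every point $x$ of the compact set
$A\setminus\Int H_{j+1}$ reaches $S_{j+1}$ in a time $\tau(x)\ge 0$, and $\tau$ is continuous.
The corresponding orbit segments form a compact set~$D$. By the induction hypothesis,
$(K\cap H_{j+1})\cup(D\cap S_{j+1})$ lies in the interior of a $1$-handlebody~$W$.
For a small $\epsilon>0$, we have $D\cap\{\tau\le\epsilon\}\subset\Int W$.
Choose a smooth function $\chi\ge 0$ with compact support in $X\setminus H_{j+1}$ that equals $1$ on
$D\cap\{\tau\ge\epsilon\}$. The flow of $\chi T$ fixes $H_{j+1}$ and, after a long enough time,
takes $D$ into $D\cap\{\tau\le\epsilon\}$. So it takes $A$ into $\Int W$.

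\smallskip\noindent
2. {\it The set $(K\cap H_j)\cup N$ is thin.}

\smallskip\noindent
By Proposition~\ref{Slice}(b), $N$ is a regular neighbourhood in $S_j$ of $N'\cup\Gamma$ for a
finite graph $\Gamma$ formed by the cores of the handles. By the first step, $A\cup\Gamma$ lies in
the interior of a $1$-handlebody~$W'$. There is a compactly supported isotopy of $S_j$ that is
fixed on $N'$ and shrinks $N$ into $S_j\cap\Int W'$. Its support is disjoint from $K$
because $K\cap S_j\subset\Int N'$. Hence it extends to an isotopy of $X$ that is fixed on $K$,
and this isotopy takes $(K\cap H_j)\cup N$ into $\Int W'$.

\smallskip
Since $C\subset N$, the induction step is complete, and Theorem~\ref{Core} is proved.

\subsection{Proof of Theorems~\ref{mainA}, \ref{mainB}, and~\ref{mainC}}
We first check that Theorem~\ref{Core} applies.

\begin{lem}
\label{Reduction}
A spacetime satisfying the assumptions of Theorem~\ref{mainA} or of Theorem~\ref{mainC}
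is focusing and has no trapped points.
\end{lem}

\begin{proof}
A complete causal geodesic along which $\Ric(v,v)\ge 0$ and the generic condition holds
contains a pair of conjugate points~\cite[Propositions 4.4.2 and 4.4.5]{HawkingEllis}.
So the spacetime is focusing in both cases.

In the case of Theorem~\ref{mainA}, we use the causal part of the Hawking--Penrose
theorem~\cite{HawkingPenrose}, \cite[\S 8.2]{HawkingEllis}: {\it If a spacetime is chronological
and every inextendible causal geodesic has a pair of conjugate points, then $E^\pm(S)$ is
non-compact for every non-empty closed achronal set~$S$.} If no future ray started at $x$,
then $E^+(x)$ would be compact~\cite[Theorem 2.2]{MinguzziCollapse}. The same applies to the past.

In the case of Theorem~\ref{mainC}, the spacetime is past and future reflecting by the
definition of causal continuity. We use a result of Minguzzi~\cite[Theorem 2.10]{MinguzziCollapse}
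and its time reverse: {\it In a chronological past reflecting spacetime without closed spacelike
hypersurfaces, a future ray starts at every point.}

Note finally that a closed spacelike hypersurface has positive intersection number with any
orbit of $T$ meeting it, and these orbits are proper. So it is non-trivial in $H_3(X,\Z)$,
as asserted in the statement of Theorem~\ref{mainC}.
\end{proof}

Thus, an orientable spacetime as in Theorem~\ref{mainB} or~\ref{mainC} is the union of
connected $1$-handlebodies $W_k\subset\Int W_{k+1}$. The rest is general position in
dimension four, in the spirit of~\cite{McMillan}.

\begin{prop}
\label{Classification}
Let $X$ and $X'$ be orientable $4$-manifolds that are increasing unions of connected $1$-handlebodies.
If $\pi_1(X)\cong\pi_1(X')$, then $X$ is diffeomorphic to~$X'$.
\end{prop}

\begin{proof}
Both manifolds are aspherical, so there are mutually inverse homotopy equivalences
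$f:X\to X'$ and $f':X'\to X$. Both have $H_2(\,\cdot\,,\Z/2)=0$, so we can fix orientations and
spin structures on them.

Let $W$ be a connected spin $1$-handlebody, built with one $0$-handle. Every homotopy class
of maps from $W$ to a connected spin $4$-manifold contains an embedding preserving the orientation
and the spin structure, and this embedding is unique up to ambient isotopy. Indeed, the $0$-handle
can be moved along any path, homotopic systems of arcs in a $4$-manifold are isotopic,
and exactly one of the two framings of each $1$-handle respects the spin structures.

Embed $W_1\subset X$ into $X'$ in this way, in the class of~$f$. Call the embedding $e_1$, and choose a
handlebody $W'$ of the exhaustion of $X'$ containing $e_1(W_1)$ in its interior.
Embed $W'$ into $X$ in the class of~$f'$. By uniqueness, this embedding $e_1'$ can be adjusted
by an ambient isotopy so that $e_1'\circ e_1$ is the inclusion. Next, choose $W_l$ containing
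$e_1'(W')$ in its interior and an embedding $e_2:W_l\to X'$ such that $e_2\circ e_1'$ is the inclusion.
Then $e_2$ extends~$e_1$. Continuing with ever larger handlebodies, we obtain
mutually inverse diffeomorphisms $\bigcup e_i$ and $\bigcup e_i'$.
\end{proof}

The assumptions of Theorem~\ref{mainA} pass to the universal cover, which is orientable.
Proposition~\ref{Classification} with $X'=\R^4$ now proves Theorem~\ref{mainA}.

For Theorem~\ref{mainB}, let $V_k$ be the orientable $3$-dimensional handlebody homotopy equivalent
to~$W_k$. The inclusion $W_k\to W_{k+1}$ is homotopic to an embedding $V_k\to\Int V_{k+1}$.
Let $M$ be the union of the $V_k$ under these embeddings. Then $\pi_1(M)\cong\pi_1(X)$, and $M\times\R$
is the increasing union of the $1$-handlebodies $V_k\times[-k,k]$. Both assertions of
Theorem~\ref{mainB} follow from Proposition~\ref{Classification}. A finitely generated direct limit
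of free groups is free, since a sequence of surjections between free groups of finite rank
eventually consists of isomorphisms. This gives the description of $X$ for finitely generated $\pi_1(X)$.

The same argument proves Theorem~\ref{mainC}. In that case, note that the universal cover of an
increasing union of $1$-handlebodies is again such a union.

\begin{rem}[Examples that are not globally hyperbolic]
Let $\bar g$ be the round metric on the unit sphere $S^3$, and $r$ the distance from a point.
For $0<\kappa<1$, put $u=\cos r+\kappa$ and consider the metric
$g=u^{-2}(-dt^2+\bar g)$ on $\R\times\{u>0\}$. (The value $\kappa=0$ gives anti-de Sitter space.)
Its Ricci tensor
$$
\Ric=\frac{2\kappa}{u}\,\bar g-3(1+\kappa\cos r)\,g
$$
is positive on all causal vectors. Along a causal geodesic, $E=u^{-2}\dot t$ is constant and
$|\dot u|\le\dot t=Eu^2$. So $1/u$ grows at most linearly, and the geodesic is complete.
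This spacetime satisfies the assumptions of all three theorems and has a timelike conformal boundary.
\end{rem}

\begin{rem}[The need for the assumptions]
An exotic $\R^4$ is open and parallelisable, so it immerses in $(0,\infty)\times\R^3$ by~\cite{Hirsch}.
The pull-back of the Friedmann metric $-dt^2+t^{4/3}(dx^2+dy^2+dz^2)$ is stably causal and has
$\Ric(v,v)>0$ for all causal~$v$. Hence every exotic $\R^4$ carries metrics satisfying all the assumptions
of Theorem~\ref{mainA} except completeness. A conformal change makes such a metric causally
geodesically complete~\cite{Clarke}, so the curvature assumptions cannot be omitted either.
The product $S^2\times\R^{1,1}$ shows that Theorem~\ref{mainA} is false without the generic
condition, and the Einstein static universe shows that closed slices must be excluded in
Theorem~\ref{mainC}. We do not know whether causal continuity can be weakened to chronology in
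Theorem~\ref{mainC}, nor which direct limits of free groups occur in Theorem~\ref{mainB}.
\end{rem}

\end{document}
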